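\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rhyp}{\rho_{hyp}}

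\title[Convex projective structures on doubles]{Convex projective structures on doubles of\\ cusped three-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballas, Danciger and Lee proved that the double of a cusped hyperbolic three-manifold carries a properly convex real projective structure, provided the manifold is infinitesimally projectively rigid rel boundary. We give a short proof of their theorem. One application of the implicit function theorem deforms the holonomy. The hyperboloid follows this deformation, and in each cusp it becomes an explicit locally convex hypersurface with a mirror symmetry. We double across the mirrors and conclude with Koszul's convexity criterion for closed manifolds, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

Geometrization gives a homogeneous geometry to each piece of a closed three-manifold, but usually not to the manifold itself. The double of a cusped hyperbolic manifold, for instance, has two hyperbolic pieces and no hyperbolic metric. Real projective geometry, which contains hyperbolic geometry through the Klein model, is sometimes flexible enough to extend across the tori between the pieces.

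An open set $\Omega\subset\RP^3$ is \emph{properly convex} if it is a bounded convex subset of some affine chart. A \emph{properly convex projective structure} on a three-manifold identifies it with the quotient of such a set by a group of projective transformations acting freely and properly discontinuously. Benoist~\cite{Benoist} showed that a closed three-manifold with an indecomposable structure of this kind has only hyperbolic pieces. He and Marquis~\cite{Marquis} obtained non-hyperbolic examples from reflection groups. Ballas, Danciger and Lee asked whether the converse of Benoist's theorem holds, and established the following case.

\begin{theorem}[{Ballas--Danciger--Lee~\cite[Theorem 1.1]{BDL}}]\label{thm:main}
Suppose that $M$ is a compact, connected, orientable three-manifold bounded by tori, that its interior is hyperbolic of finite volume, and that it is infinitesimally projectively rigid rel boundary. Then its double $2M$ carries a properly convex projective structure.
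\end{theorem}

\begin{corollary}\label{cor:linear}
For such $M$, the group $\pi_1(2M)$ is isomorphic to a discrete subgroup of $\SL_4\RR$.
\end{corollary}

The rigidity hypothesis (Definition~\ref{def:rigid}) is due to Heusener--Porti~\cite{HP}, who verified it for the figure-eight knot, the Whitehead link and all but finitely many twist knots.

This article gives a shorter proof of Theorem~\ref{thm:main}. Apart from textbook facts, it relies only on Poincar\'e--Lefschetz duality and on Calabi--Weil--Garland rigidity, both of which are also used in~\cite{BDL}. Like the original proof, it has an algebraic half and a geometric half.

\subsection{Deforming the holonomy}
The algebraic half deforms the hyperbolic holonomy so that every peripheral subgroup moves into a prescribed family of abelian groups (Theorem~\ref{thm:deform}). The family is the slice of~\cite[Section 4]{BDL}, written in complex notation and in another basis. The Lagrangian argument that moves all the cusps at once also comes from there.

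In~\cite{BDL}, and in related work of Ballas~\cite{Ballas}, the deformation comes from a transverse intersection in the representation variety of the boundary. For this, \cite{BDL} first proves that the representation varieties of $\partial M$ and $M$ are smooth, using Richardson's theorem on commuting varieties~\cite{Richardson} and obstruction theory. It then shows that an augmented restriction map has constant rank and that the slice is not tangent to conjugation orbits. We need none of these steps. We impose the slice as a boundary condition on a flat connection and solve the flatness equation by the implicit function theorem. The redundant equations are handled by the Bianchi identity, a classical device of deformation theory; see Nijenhuis--Richardson~\cite{NR}.

\subsection{Convexity of the double}
The geometric half of~\cite{BDL} has three steps. The holonomy principle of Cooper--Long--Tillmann~\cite{CLT} gives a properly convex structure on the interior of $M$. An analysis of the minimal and maximal invariant domains produces totally geodesic boundary. Finally, a ping-pong argument shows that gluing preserves convexity. Further gluing theorems have since been proved by Blayac--Viaggi~\cite{BV} and Danciger--Gu\'eritaud--Kassel~\cite{DGK}.

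We replace all three steps by a formula. For each group in the slice we write down an invariant locally convex hypersurface in $\RR^4$ (Lemma~\ref{lem:model}). For the unipotent group it is the hyperboloid, and for the deformed groups it is symmetric under a reflection. We splice these hypersurfaces to a small perturbation of the hyperboloid over the compact core, and double across the mirrors. Splicing convex hypersurfaces over the core and the ends is the idea behind~\cite{CLT}. The new point is that the mirror symmetry lets us close up the manifold \emph{before} proving any global convexity. Only Koszul's criterion for closed manifolds is then needed. The argument is special to doubles, and we do not reprove the general gluing theorem~\cite[Theorem 1.4]{BDL}.

\section{Background}

Throughout, $V=\RR\oplus\CC\oplus\RR$ is regarded as a real vector space of dimension four, with elements $(a,\zeta,b)$. We write $G=\SL(V)$, $\g=\mathfrak{sl}(V)$ and $\langle z,\zeta\rangle=\operatorname{Re}(\bar z\zeta)$.

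\subsection{Convex hypersurfaces and projective structures}
Let $F$ be a smooth map from a three-manifold to $V$ such that $F(x)$ and the image of $dF_x$ span $V$ at every point $x$. Its projectivization $[F]$ is then a local diffeomorphism to $\RP^3$. For vector fields $Y,Z$, the decomposition
\begin{equation}\label{eq:gauss}
Y(ZF)=dF(\nabla_YZ)+h(Y,Z)\,F
\end{equation}
defines a connection $\nabla$ and a symmetric tensor $h$. We call $F$ \emph{radially convex} if, in addition, $h$ is positive definite. This is an open condition on the $2$--jet of $F$. Composing $F$ with an element of $\GL(V)$ changes neither $\nabla$ nor $h$.

The following criterion goes back to Koszul~\cite{Koszul}. Our formulation is essentially that of Labourie~\cite[Theorem 3.2.1]{Labourie}, and the proof is a variant of his.

\begin{proposition}\label{prop:koszul}
Let $N$ be a closed connected three-manifold covered by the domains of radially convex maps $F_\alpha$. Suppose that any two of these maps differ, locally on their overlap, by an element of $\GL(V)$. Then the maps $[F_\alpha]$ define a properly convex projective structure on $N$.
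\end{proposition}

\begin{proof}
The transition matrices are locally unique, because $F_\alpha$ and its first derivatives span $V$. Continuation along paths therefore gives a radially convex map $F\colon\widetilde N\to V$, equivariant under a representation of $\pi_1N$, and $\nabla$ and $h$ descend to $N$. We must show that $[F]$ is injective with properly convex image.

A $\nabla$--geodesic $c$ parametrized by $h$--arclength satisfies $\nabla_{c'}c'=\kappa c'$, where $\kappa=-\frac12(\nabla_{c'}h)(c',c')$. These curves define a flow on the unit tangent bundle of $N$, which is compact. Hence they exist for all time, and $|\kappa|\le C$ for some constant $C$.

Fix $x\in\widetilde N$. For a unit vector $\xi$ at $x$ and $s\ge0$, let $E(s\xi)$ be the point at time $s$ on the geodesic with initial velocity $\xi$. This defines a continuous map $E\colon T_x\widetilde N\to\widetilde N$. By~\eqref{eq:gauss}, $F(E(s\xi))$ solves the equation $y''=\kappa y'+y$ as a function of $s$. Thus
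\begin{equation}\label{eq:uv}
F(E(s\xi))=u(s)\,F(x)+v(s)\,dF(\xi),
\end{equation}
where $u,v$ are the scalar solutions with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. From
\[
u'(s)=\int_0^s \exp\Big(\int_r^s\kappa\Big)\,u(r)\,dr
\]
we get $u\ge1$, and then $u'(s)\ge e^{-C}$ for $s\ge1$. So $u(s)\to\infty$ uniformly in $\xi$, and $E$ is proper. The Wronskian $uv'-u'v$ is positive, so $v/u$ increases strictly from $0$, and $[F]\circ E$ is injective. In particular $E$ is injective. Its image is open by invariance of domain and closed by properness. Hence $E$ is onto and $[F]$ is injective.

As $v/u$ increases from $0$, formula~\eqref{eq:uv} shows that the open cone $\mathcal C=\RR_{>0}F(\widetilde N)$ is star-shaped about $F(x)$. Since $x$ was arbitrary, $\mathcal C$ is convex. The formula also shows that $\mathcal C$ lies on one side of the linear hyperplane $dF(T_x\widetilde N)$, for every $x$. So if the closure of $\mathcal C$ contains both $w$ and $-w$, then $w=dF(Z)$ for a vector field $Z$ on $\widetilde N$. Differentiating this identity by~\eqref{eq:gauss} gives $h(\cdot,Z)=0$, whence $w=0$. The closure of $\mathcal C$ thus contains no line, and the image of $[F]$ is properly convex.
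\end{proof}

\subsection{Cusped hyperbolic manifolds}\label{ssec:cusps}
Let $Q(a,\zeta,b)=ab-\frac12|\zeta|^2$, and let $\HH^3\subset V$ be the hyperboloid $\{Q=1,\ b>0\}$. For $z\in\CC$ and $s\in\RR$, put
\[
X_0(z)(a,\zeta,b)=(\langle z,\zeta\rangle,\,bz,\,0),\qquad c(s)=(e^{-s},0,e^s).
\]
The matrices $\exp X_0(z)$ form a group of parabolic isometries. The map $F_0(z,s)=\exp(X_0(z))\,c(s)$ is a diffeomorphism $\CC\times\RR\to\HH^3$ in which the sets $\{s\le \mathrm{const}\}$ are horoballs.

Let $M$ be as in Theorem~\ref{thm:main}, with $k\ge1$ boundary tori; if there are none, the theorem is trivial. Write the hyperbolic manifold as $W=\Gamma\backslash\HH^3$ with $\Gamma\subset\SO_0(Q)$, and let $\rhyp\colon\Gamma\to G$ be the inclusion. Choose $A_1,\dots,A_k\in\SO_0(Q)$ so that the horoballs
\[
\mathcal H_j=\{A_jF_0(z,s) : s\le3\}
\]
cover disjoint embedded neighborhoods of the $k$ cusps. We use $(z,s)$ as coordinates on $\mathcal H_j$. Its stabilizer in $\Gamma$ consists of the elements
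\[
\gamma_{j,\lambda}=A_j\exp(X_0(\lambda))A_j^{-1},\qquad\lambda\in\Lambda_j,
\]
for a lattice $\Lambda_j\subset\CC$. The $j$th cusp neighborhood is thus $T_j\times(-\infty,3]$, where $T_j=\CC/\Lambda_j$. We identify $M$ with the complement in $W$ of the regions $\{s<0\}$, so that $\partial M=T_1\sqcup\dots\sqcup T_k$ and $\widetilde M\subset\HH^3$.

\subsection{Cohomology and rigidity}
All coefficients are twisted by $\Ad\rhyp$. Following Johnson--Millson~\cite{JM}, write $\g=\so\oplus\vv$, where $\so$ and $\vv$ consist of the elements that are skew-adjoint and self-adjoint for $Q$. This splitting is $\Gamma$--invariant and is orthogonal for the non-degenerate form $\tr(XY)$. Let $\res$ denote restriction from $M$ to $\partial M$, and let $\delta^*$ be the connecting homomorphism of the pair $(M,\partial M)$.

\begin{definition}\label{def:rigid}
We say that $M$ is \emph{infinitesimally projectively rigid rel boundary} when $\res\colon H^1(M;\g)\to H^1(\partial M;\g)$ has trivial kernel.
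\end{definition}

We use two classical facts, both recalled in~\cite[Section 3]{HP}.

\smallskip
\noindent\textbf{Duality.} With coefficients in $\g$, $\so$ or $\vv$, the form $\omega(\eta,\eta')=\int_{\partial M}\tr(\eta\wedge\eta')$ on $H^1(\partial M)$ is non-degenerate. The cup product pairs $H^2(M,\partial M)$ perfectly with $H^1(M)$, and the pairing of $\delta^*\eta$ with $\alpha$ is $\pm\omega(\eta,\res\alpha)$.

\smallskip
\noindent\textbf{Calabi--Weil--Garland rigidity} (\cite{Garland}; see also~\cite[Section 8.8]{Kapovich}). If $\mu_j\subset T_j$ are essential simple closed curves, one in each torus, then the restriction $H^1(M;\so)\to\bigoplus_jH^1(\mu_j;\so)$ is injective.

\section{Geometry of the ends}

In this section we deform $X_0$ and $F_0$ by a parameter $q\in\CC$. Set
\[
w=(1,0,|q|^2),\qquad \beta(a,\zeta,b)=b+|q|^2a,
\]
and for $z\in\CC$ and $v=(a,\zeta,b)$ define
\[
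X_q(z)\,v=\langle z,\zeta\rangle\,w+\big(0,\ \beta(v)z+q\bar z\bar\zeta,\ 0\big).
\]
The matrix $X_q(z)$ is traceless and depends real-linearly on $z$. In the coordinates $(a,\zeta,\beta)$, the matrices $X_q(1)$ and $X_q(i)$ are those that generate the slice of~\cite{BDL}. Our model for the ends is
\[
F_q\colon\CC\times\RR\to V,\qquad F_q(z,s)=\exp(X_q(z))\,c(s).
\]

\begin{lemma}\label{lem:model}
Let $q\in\CC$.
\begin{enumerate}
\item The matrices $X_q(z)$, for $z\in\CC$, commute with one another.
\item The map $F_q$ is radially convex.
\item If $q\ne0$, the reflection $R_q(a,\zeta,b)=(|q|^{-2}b,\ \zeta,\ |q|^2a)$ satisfies
\[
R_qF_q(z,s)=F_q(z,\,2\log|q|-s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\beta(w)=2|q|^2$, we have
\begin{align*}
X_q(z)X_q(z')\,v={}&\big(\beta(v)\langle z,z'\rangle+\operatorname{Re}(q\bar z\bar z'\bar\zeta)\big)\,w\\
&+\big(0,\ \beta(v)q\bar z\bar z'+|q|^2(zz'\bar\zeta+z\bar z'\zeta+\bar zz'\zeta),\ 0\big),
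\end{align*}
which is symmetric in $z$ and $z'$.

(2) By (1), $F_q(z_0+z,s)=\exp(X_q(z_0))F_q(z,s)$, so it suffices to work at a point $(0,s)$. Put $r(s)=\beta(c(s))=e^s+|q|^2e^{-s}$. The image of $dF_q$ is spanned by $c'$ and the vectors $X_q(z)c=(0,rz,0)$. Together with $F_q=c$, these span $V$. The second derivative in the direction $(z,\sigma)$ is
\[
X_q(z)^2c+2\sigma X_q(z)c'+\sigma^2c''=r|z|^2w+(0,\ rq\bar z^2+2\sigma r'z,\ 0)+\sigma^2c.
\]
Since $2w=rc-r'c'$, this equals $(\frac12r^2|z|^2+\sigma^2)\,c$ modulo the image of $dF_q$. Hence $h=ds^2+\frac12r^2|dz|^2$, which is positive definite.

(3) The map $R_q$ fixes $w$, $\beta$ and the middle factor $\CC$, so it commutes with $X_q(z)$. It also satisfies $R_qc(s)=c(2\log|q|-s)$.
\end{proof}

Thus, as soon as $q\neq0$, the cusp turns into a neck with a mirror at $s=\log|q|$. The mirror recedes to infinity as $q\to0$.

\section{Deforming the holonomy}

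The goal of this section is to give every cusp a non-zero parameter $q$.

\begin{theorem}\label{thm:deform}
Suppose that $M$ is infinitesimally projectively rigid rel boundary. Then there are smooth paths of representations $\rho_t\colon\Gamma\to G$ and of elements $A_j(t)\in G$, $q_j(t)\in\CC$ and $\ell_j(t)\in\operatorname{End}_\RR\CC$, equal at $t=0$ to $\rhyp$, $A_j$, $0$ and $\id$, such that for every $j$ we have $q_j'(0)\ne0$ and
\begin{equation}\label{eq:peripheral}
\rho_t(\gamma_{j,\lambda})=A_j(t)\exp\big(X_{q_j(t)}(\ell_j(t)\lambda)\big)A_j(t)^{-1}\qquad(\lambda\in\Lambda_j).
\end{equation}
\end{theorem}

The obstruction to extending prescribed boundary holonomy over $M$ lies in $H^2(M,\partial M;\g)$. We first show that the parameters $q_j,\ell_j$ reach all of this group to first order, and then apply the implicit function theorem.

\subsection{The linearized problem}
Let $P=(\CC\times\operatorname{End}_\RR\CC)^k$ be the vector space of parameters $(q_j,\ell_j)$, with base point $p_0$ given by $q_j=0$ and $\ell_j=\id$. The frames $A_j\exp X_0(z)$ trivialize the flat $\g$--bundle over $T_j$, and in this trivialization the connection is $d+\ad X_0(dz)$. For $\dot p=(\dot q_j,\dot\ell_j)\in P$, the derivative of $X_{q_j}(\ell_j\,dz)$ at $p_0$ in the direction $\dot p$ is the constant one-form
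\[
\theta(\dot p)=Y_{\dot q_j}(dz)+X_0(\dot\ell_j\,dz)\quad\text{on }T_j,
\]
where $Y_q(z)(a,\zeta,b)=(0,q\bar z\bar\zeta,0)$. The first summand takes values in $\vv$ and the second in $\so$. Differentiating the commutation relation of Lemma~\ref{lem:model}(1) shows that $\theta(\dot p)$ is closed. We may therefore define a linear map
\[
D\colon P\to H^2(M,\partial M;\g),\qquad D(\dot p)=\delta^*[\theta(\dot p)].
\]

\begin{lemma}\label{lem:linear}
The map $D$ is onto, and its kernel contains a vector with $\dot q_j\ne0$ for all $j$.
\end{lemma}

\begin{proof}
We first claim that $q\mapsto[Y_q(dz)]$ is an isomorphism $\CC\to H^1(T_j;\vv)$. A matrix commuting with $\exp X_0(\lambda)$ for all $\lambda\in\Lambda_j$ commutes with their logarithms, hence with every $X_0(z)$. It is then determined by its value on $e=(0,0,1)$, because $e$, the vectors $X_0(z)e$, and $X_0(1)^2e$ span $V$. So it is a linear combination of $I$, the $X_0(z)$, and $X_0(1)^2$. It follows that $H^0(T_j;\vv)$ is the line spanned by $X_0(1)^2$. By Poincar\'e duality and $\chi(T_j)=0$, we get $\dim H^1(T_j;\vv)=2$. On the other hand, $\tr(Y_q(z)Y_{q'}(z'))=2\operatorname{Re}(q\bar q'\bar zz')$, so
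\[
\int_{T_j}\tr\big(Y_q(dz)\wedge Y_{q'}(dz)\big)=\pm4\operatorname{area}(T_j)\operatorname{Im}(q\bar q').
\]
This form is non-degenerate on $\CC$. Our map is therefore injective, and the claim follows.

To see that $D$ is onto, it suffices by duality to show that a class $\alpha\in H^1(M;\g)$ vanishes if $\omega(\theta(\dot p),\res\alpha)=0$ for all $\dot p$. Write $\alpha=\alpha_\so+\alpha_\vv$. Taking all $\dot\ell_j=0$, the claim gives $\res\alpha_\vv=0$. So $\alpha_\vv=0$ by the rigidity hypothesis. Taking all $\dot q_j=0$ instead, we find that
\[
\int_{T_j}\phi\wedge\tr(n\,\alpha_\so)=0
\]
for every $j$, every constant real one-form $\phi$ and every $n\in X_0(\CC)$. The closed real one-form $\tr(n\,\alpha_\so)$ is therefore exact on $T_j$, and its integral over an essential simple closed curve $\mu_j$ is zero. Now $X_0(\CC)$ is all of $H^0(\mu_j;\so)$, since the centralizer of a parabolic in $\so\cong\mathfrak{sl}_2\CC$ has real dimension two. By Poincar\'e duality on the circle, $\alpha_\so$ restricts to zero on each $\mu_j$. Calabi--Weil--Garland rigidity gives $\alpha_\so=0$.

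Finally, identify $H^1(\partial M;\vv)$ with $\CC^k=\{\dot\ell_1=\dots=\dot\ell_k=0\}\subset P$ by the claim, and let $L$ be the kernel of $D$ on this subspace. By exactness $L=\res H^1(M;\vv)$, and then by duality $L$ is its own $\omega$--orthogonal. If the coordinate $\dot q_j$ vanished on $L$, the $j$th factor of $\CC^k$ would be orthogonal to $L$ and hence contained in $L$, which is absurd. So each condition $\dot q_j=0$ defines a proper subspace of $L$, and these $k$ subspaces do not cover $L$.
\end{proof}

\subsection{Solving the flatness equation}
Triangulate $M$ and order the vertices. To each vertex $x$ of $\widetilde M$ assign a frame $B_x\in\SO_0(Q)$, in such a way that $B_{\gamma x}=\gamma B_x$ for $\gamma\in\Gamma$, and $B_x=A_j\exp X_0(z)$ when $x=(z,0)\in\mathcal H_j$. For an edge from $x$ to $y$, the matrix $g^0_{xy}=B_x^{-1}B_y$ depends only on the image of the edge in $M$. For an edge $e$ of $T_j$ it equals $\exp X_0(z_e)$, where $z_e\in\CC$ is the displacement along~$e$.

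We record a twisted simplicial cochain by its value on each simplex in the frame at the first vertex. The coboundary is then
\[
(\delta\psi)_{0\dots m}=\Ad(g^0_{01})\,\psi_{1\dots m}+\sum_{l=1}^m(-1)^l\,\psi_{0\dots\hat l\dots m}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $\mathcal E$ be the set of edges not contained in $\partial M$. To a point $(p,u)\in P\times\g^{\mathcal E}$ near $o=(p_0,0)$ we associate the edge labels
\[
g_e=\exp X_{q_j}(\ell_jz_e)\quad(e\subset T_j),\qquad g_e=\exp(u_e)\,g_e^0\quad(e\in\mathcal E),
\]
and their curvature, which on a triangle $012$ is
\[
K_{012}=\log\big(g_{01}\,g_{12}\,g_{02}^{-1}\big)\in\g.
\]
By Lemma~\ref{lem:model}(1), $K$ vanishes on the triangles of $\partial M$. So $K$ is a smooth map to the space $C^2=C^2(M,\partial M;\g)$ of relative cochains, and $K(o)=0$. We look for a path along which $K=0$.

The derivative of $K$ at $o$ is $dK(\dot p,\dot u)=\delta\psi$, where $\psi_e=\dot g_e(g^0_e)^{-1}$. For $e\in\mathcal E$ we have $\psi_e=\dot u_e$. For $e\subset T_j$, the formula for the derivative of $\exp$ gives
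\[
\psi_e=\int_0^1\Ad\big(\exp X_0(\tau z_e)\big)\,\theta(\dot p)(z_e)\,d\tau,
\]
which is the integral of the closed twisted form $\theta(\dot p)$ along $e$. Thus, as $\dot u$ varies, $\psi$ runs over all extensions to $M$ of a cocycle representing $[\theta(\dot p)]$, and $\delta\psi$ runs over all relative cocycles representing $D(\dot p)$. By Lemma~\ref{lem:linear}, the image of $dK$ is the whole space $Z\subset C^2$ of cocycles, and its kernel contains a vector with all $\dot q_j\neq0$.

Choose a complement $Z'$ to $Z$ in $C^2$. The $Z$--component of $K$ is a submersion at $o$, and its derivative there is $dK$. Hence there is a smooth path $(p(t),u(t))$ through $o$, with all $q_j'(0)\ne0$, along which $K\in Z'$. On each tetrahedron $0123$ we have the Bianchi identity
\[
e^{K_{012}}\,e^{K_{023}}=g_{01}\,e^{K_{123}}\,g_{01}^{-1}\,e^{K_{013}},
\]
both sides being equal to $g_{01}g_{12}g_{23}g_{03}^{-1}$. Expand the exponentials and use $g_{01}=g_{01}^0+O(t)$ and $K=O(t)$. The result is $\|\delta K\|\le C|t|\,\|K\|$ for some constant $C$. But $\delta$ is injective on $Z'$, so $\|K\|\le C'\|\delta K\|$. Therefore $K=0$ for small $t$.

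Since $K=0$ and $\widetilde M$ is simply connected, there is a unique assignment of frames $B_x(t)\in G$ that satisfies $B_y(t)=B_x(t)g_{xy}(t)$ along all edges and equals $B_x$ at one chosen vertex. It is smooth in $t$, and $B_x(0)=B_x$. The matrix $\rho_t(\gamma)=B_{\gamma x}(t)B_x(t)^{-1}$ does not depend on $x$, so $\rho_t$ is a representation, with $\rho_0=\rhyp$. Likewise
\[
A_j(t)=B_x(t)\exp\big(-X_{q_j(t)}(\ell_j(t)z)\big)
\]
does not depend on the vertex $x=(z,0)\in\mathcal H_j$. Comparing the vertices $(z,0)$ and $(z+\lambda,0)$ gives~\eqref{eq:peripheral}.
\end{proof}

\section{Doubling}

We now carry the hyperboloid along the path of Theorem~\ref{thm:deform} and reflect it in the mirrors of Lemma~\ref{lem:model}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $t$ the linear maps $\ell_j(t)$ are invertible, so by Lemma~\ref{lem:model} the maps
\[
\Phi_{j,t}(z,s)=A_j(t)\,F_{q_j(t)}(\ell_j(t)z,\,s)
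\]
are radially convex on all of $\CC\times\RR$. By~\eqref{eq:peripheral} they satisfy $\Phi_{j,t}(z+\lambda,s)=\rho_t(\gamma_{j,\lambda})\Phi_{j,t}(z,s)$ for $\lambda\in\Lambda_j$. On $\mathcal H_j$, the map $\Phi_{j,0}$ is the inclusion into $V$.

Next choose a smooth function $\varphi$ on $\HH^3$ whose $\Gamma$--translates form a locally finite partition of unity, and set
\[
\Psi_t(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}x)\,\rho_t(\gamma)\gamma^{-1}x .
\]
This is a $\rho_t$--equivariant map $\HH^3\to V$, and $\Psi_0$ is the inclusion. Let $\chi(s)$ be a smooth function equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. Define $f_t\colon\HH^3\to V$ by
\[
f_t=\chi\,\Psi_t+(1-\chi)\,\Phi_{j,t}\quad\text{on }\mathcal H_j,
\]
by $\rho_t$--equivariance on the translates of the $\mathcal H_j$, and by $f_t=\Psi_t$ elsewhere. Then $f_t(x)$ is $\rho_t$--equivariant and smooth in $(t,x)$, and $f_0$ is the inclusion of the hyperboloid, which is radially convex by Lemma~\ref{lem:model}(2). Radial convexity is open and invariant under $\GL(V)$, and $M$ is compact. So for small $t$ the map $f_t$ is radially convex at all points of $\widetilde M$. Outside $\widetilde M$ it agrees with translates of the maps $\Phi_{j,t}$. Hence it is radially convex everywhere.

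Fix such a $t\neq0$, small enough that $0<|q_j(t)|<1$ for all $j$, and put $s_j=\log|q_j(t)|<0$. Cutting off the $j$th cusp of $W$ at $s=s_j$, for every $j$, leaves a compact manifold diffeomorphic to $M$. Its double $N\cong 2M$ is covered by two copies of its interior and by the necks $T_j\times(2s_j-1,\,1)$. A point $(z,s)$ with $s_j<s<1$ corresponds to the point $(z,s)$ of the neck if it lies in the first copy, and to $(z,2s_j-s)$ if it lies in the second.

Equip both copies with the local branches of $f_t$, and the $j$th neck with the local branches of $\Phi_{j,t}$. Two branches of the same map differ by an element of $\rho_t(\Gamma)$. Where a neck meets the first copy, $f_t=\Phi_{j,t}$. Where it meets the second, Lemma~\ref{lem:model}(3) gives
\[
\Phi_{j,t}(z,2s_j-s)=A_j(t)R_{q_j(t)}A_j(t)^{-1}\,f_t(z,s).
\]
All transitions are therefore linear, and Proposition~\ref{prop:koszul} shows that $N$ is properly convex.
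\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The transition matrices above have determinant $\pm1$. The resulting map $F\colon\widetilde N\to V$ is an immersion transverse to the rays and $N$ is orientable, so its holonomy has determinant $1$. The holonomy is discrete and faithful because its projectivization is.
\end{proof}

\begin{remark}
The construction also recovers the convex structures with totally geodesic boundary of~\cite[Theorem 1.3]{BDL}. Let $q\ne0$, and let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of $8q|q|^2$. Then $X_q(z)$ kills $(1,0,-|q|^2)$ and has eigenvectors $v_m=(1,\zeta_m,|q|^2)$ with eigenvalues $\langle z,\zeta_m\rangle$, which sum to zero. Since $c(\log|q|)$ is a positive multiple of $v_1+v_2+v_3$, the map $[F_q]$ sends the mirror $\{s=\log|q|\}$ onto the open triangle with vertices $[v_m]$. So each lift of a torus $\{s=s_j\}$ develops onto an open triangle in the convex domain $\Omega\cong\widetilde N$. This triangle is closed in $\Omega$, and is therefore a full plane section of $\Omega$. Hence each half of $N$ is properly convex with totally geodesic boundary. Its holonomy is conjugate to $\rho_t$, which can be taken arbitrarily close to $\rhyp$.
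\end{remark}

\end{document}
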